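# A short proof of the strong transverse surface theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landry, Minsky and Taylor proved that a surface is isotopic to one almost transverse to a pseudo-Anosov flow without perfect fits exactly when it is taut and pairs nonnegatively with the closed orbits. We give a proof that uses no veering triangulations, branched surfaces or isotopy algorithm. A count of triangles shows that closed orbits cross the surface only positively, up to homotopy. A Lyapunov function with values in the dual tree of the surface then produces the transverse position.

## 1. Introduction

Throughout, $M$ is a compact connected oriented 3-manifold, possibly with toral boundary, $\varphi$ is a pseudo-Anosov flow on $M$, and $G=\pi_1M$. Surfaces are compact, oriented, properly embedded, and possibly disconnected. A surface is *taut* if it minimizes Thurston's complexity $\chi_-$ in its class in $H_2(M,\partial M)$ and no nonempty union of its components is null-homologous.

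**Theorem A** (Landry–Minsky–Taylor [LMT, Theorem A]). *Suppose $\varphi$ has no perfect fits. A surface $S$ is isotopic to a surface almost transverse to $\varphi$ if and only if $S$ is taut and pairs nonnegatively with the closed orbits of $\varphi$.*

**Previous results.** For closed $M$, Mosher [Mos90, Mos92b] proved that every integral class that is nonnegative on closed orbits contains some almost transverse surface. Cooper, Long and Reid [CLR] asked, for suspension flows, which isotopy classes contain a transverse surface.

The only previous proof of Theorem A that I know is the one in [LMT]. It passes to the Agol–Guéritaud veering triangulation, and uses [LMT23] to make the 2-skeleton transverse to the flow and to compare closed orbits with dual cycles. It then relies on Landry's theorem [Lan], which moves a taut surface onto the 2-skeleton by a long sequence of combinatorial simplifications. Later work extends the homological statement, using veering triangulations [HT] or Lyapunov functions [Mar].

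**What is new.** The proof below uses none of those results. Its inputs are standard facts about orbit spaces, trees and incompressible surfaces. It has two independent halves.

The first half, Proposition 4.3, concerns surfaces whose Euler characteristic is computed by the Euler class of the flow. It shows that closed orbits can be homotoped to cross such a surface only positively. The second half is the following criterion, which allows perfect fits.

**Theorem 1.** *Suppose $\varphi$ is transitive. Let $S$ be an incompressible surface such that no nonempty union of its components is null-homologous. Then $S$ is isotopic to an almost transverse surface if and only if all but finitely many closed orbits are freely homotopic to loops that cross $S$ only positively.*

Theorem 1 follows from a version of Mosher's theorem for actions on trees, Theorem 5.1. Both statements appear to be new. We also recover [LMT, Theorem B], as Corollary 6.1. We do not treat the results of [LMT] on Birkhoff surfaces, uniqueness or veering triangulations.

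**Borrowed ideas.** Section 3 is the Milnor–Wood argument, and the study of its equality case is in the spirit of Matsumoto [Mat]. Intersections of single orbits with lifts of a surface appear in [Mos92b, CLR]. Lemma 4.2 resembles the finiteness properties of loom spaces [SS]. Section 5 combines the Lyapunov approach to sections [Fri82, Mos90, Mar] with the usual proof of the positive Livšic theorem and Serre's arguments on subtrees [Ser]. The blowup dual to an arc system comes from [Mos90] and [LMT, §4]; we construct it in explicit coordinates.

## 2. Background

### Flows and blowups

A closed orbit of a pseudo-Anosov flow on a closed manifold has a *model neighbourhood*. Form a disc $D$ by gluing $2k\ge4$ quadrants $\{0\le x,y<1\}$ alternately along their $x$-axes (unstable prongs) and $y$-axes (stable prongs). The neighbourhood is the mapping torus of a rotation $\rho$ of $D$. After a time change, the flow is
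$$(x,y,\theta)\mapsto(e^tx,\ e^{-t}y,\ \theta+t).$$
The orbit is *singular* if $k\geq 3$, and *regular* otherwise.

The *Fried blowup* replaces the origin of each quadrant by the arc of slopes $y/x\in[0,\infty]$. It creates a boundary torus whose closed orbits, at slopes $0$ and $\infty$, are the *prong curves*. By definition, $\varphi$ is obtained by finitely many Fried blowups from a pseudo-Anosov flow on a closed manifold $M^\flat$.

A *dynamic blowup* of $\varphi$ instead replaces the origin of $D$ by a finite $\rho$-invariant graph, to whose vertices the prongs are attached.

- At an interior singular orbit the graph is a tree. At a boundary torus it is an inner boundary circle with trees attached, and all vertices on the circle are trivalent.
- Counting prongs, every vertex has valence at least three.
- Each quadrant is bounded by a directed path from its stable prong to its unstable prong. A power of the return map translates each open edge in its direction.

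The resulting manifold is identified with $M$ by a homeomorphism that is the identity outside the model neighbourhoods. A surface is *transverse* to a flow if short flow segments cross it positively and form a bicollar. It is *almost transverse* to $\varphi$ if it is transverse to a dynamic blowup.

### The orbit space

The universal cover of $M^\flat$ is $\mathbb R^2\times\mathbb R$, with the vertical lines as orbits [FM]. Remove the orbits that are blown up to $\partial M$ and pass to the universal cover. This shows that $M$ is irreducible and that $\widetilde M$ is contractible, with planes as boundary components. Hence spheres and discs in $M$ are null-homologous, and taut surfaces are incompressible.

Let $P$ be the orbit space of $\widetilde M$, with the image of each boundary plane collapsed to a point called a *cusp*. Let $\Theta:\widetilde M\to P$ be the projection. The complement of the cusps is a plane, which we orient using transverse discs. We count cusps as singular points with infinitely many prongs.

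A *rectangle* is an embedded square in $P$ whose vertical segments are stable and whose horizontal segments are unstable. Its interior contains no singular point. Compact subsets of $\widetilde M$ project into finite unions of rectangles. We use the following standard facts; see [FM, BM]. With boundary, they are inherited from $M^\flat$.

- **(P1)** A leaf is a line or a union of rays from one singular point. Its complementary components are its *sectors*. A stable and an unstable leaf meet at most once. A quadrilateral with alternately stable and unstable sides bounds a rectangle.
- **(P2)** An element of $G$ that preserves a leaf fixes a point of it, namely the singular point if there is one. If $p$ comes from a regular closed orbit, its leaves are lines containing no other periodic point, and they cut $P$ into four *quadrants*. The set $Gp$ meets each rectangle in finitely many points. The stabilizer of $p$ is cyclic, and its forward generator strictly contracts the unstable leaf towards $p$.
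- **(P3)** Stable segments of bounded length shrink uniformly to zero in forward time, and unstable segments do so in backward time. Lengths are measured in $M^\flat$. If $\varphi$ is transitive, closed orbits are dense.

The flow has *no perfect fits* if its orbit space contains no properly embedded foliated square with one corner removed. By the local product structure, every foliated embedding of such a square in $P$ then extends over the corner.

- **(P4)** If $\varphi$ has no perfect fits, it is transitive. Moreover, either $\varphi$ is the suspension of an Anosov map of the closed torus, or every torus in $M$ is null-homologous.

Indeed, in the closed case the flow is such a suspension or the manifold is atoroidal ([Fen03] and [Fen99, Theorem 4.8]). Pseudo-Anosov flows on atoroidal manifolds are transitive [Mos92a, Proposition 2.7]. With boundary, Fried surgery [Fri83] lets us choose $M^\flat$ so that every boundary torus comes from a singular orbit. Rectangles then lift to $P$, so $M^\flat$ has no perfect fits. A nonseparating torus in $M$ would be essential in $M^\flat$.

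### Surfaces and trees

We use three classical results from [Wal]. The surfaces in them are connected and are not spheres or discs, and the ambient manifold is irreducible.

- **(W1)** (Lemma 1.4.3, due to Nielsen.) A $\pi_1$-injective map of surfaces that embeds boundary into boundary is homotopic rel boundary to a covering.
- **(W2)** (Corollary 5.5.) Incompressible surfaces that are homotopic rel boundary are related by an ambient isotopy fixing the boundary of the manifold.
- **(W3)** (Proposition 5.4.) Two disjoint closed incompressible surfaces, one homotopic into the other, are parallel.

In a tree with oriented edges, write $v\le v'$ if the geodesic from $v$ to $v'$ is directed. An orientation-preserving automorphism $g$ is *nonnegative* if
$$C_g=\{\text{vertices }v: v\le gv\}$$
is nonempty. Either $g$ fixes a vertex and $C_g$ is its fixed subtree, or $g$ translates forwards along a directed axis and $C_g$ is that axis.

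A surface $S$ has an oriented dual tree $T_S$, whose edges are the components of its preimage in $\widetilde M$. An element of $G$ is nonnegative on $T_S$ exactly when it is freely homotopic to a loop that crosses $S$ only positively.

## 3. The Euler class as a count of triangles

Let $X$ be the set of cusps and ends of stable leaves. Three distinct elements of $X$ are the ends of a properly embedded tripod in the plane $P\smallsetminus\{\text{cusps}\}$, so $X$ is cyclically ordered. Put $\operatorname{or}(\xi,\eta,\zeta)=\pm1$ according to this order, and $0$ if two entries coincide. This is a $G$-invariant alternating cocycle. Extend it multilinearly to finitely supported probability measures on $X$.

For $a\in P$, let $\nu_a$ be the Dirac mass at the cusp on the stable leaf of $a$, if there is one. Otherwise let it be the uniform measure on the ends of that leaf. Set
$$\operatorname{or}(a,b,c)=\operatorname{or}(\nu_a,\nu_b,\nu_c)\in[-1,1].$$
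This vanishes if $a,b,c$ are *in a row*, meaning that two of their stable leaves coincide or that one is a nonsingular leaf separating the other two.

Evaluate $\operatorname{or}$ on the projected vertices of lifted singular triangles. This gives a cocycle on $M$ that vanishes on $\partial M$. Let $E\in H^2(M,\partial M;\mathbb R)$ be half its class. For any triangulated surface mapped to $(M,\partial M)$,
$$2E(S)=\sum_{\Delta\subset S}\operatorname{or}(\Delta).\tag{1}$$
Triangles may have identified vertices. In (1) we may also replace the measures at the interior vertices of the universal cover of $S$ by any other $\pi_1S$-equivariant choice. By the prism operator, this changes the cocycle by a relative coboundary.

**Lemma 3.1.** *Every surface satisfies $E(S)\le\chi_-(S)$. If $S$ is almost transverse, then $E(S)=-\chi(S)$.*

*Proof.* For the inequality, assume $S$ is connected and is not a sphere or disc.

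If $S$ has $n>0$ boundary circles, triangulate it with one vertex on each circle and no other vertices. There are $n-2\chi(S)$ triangles. The $n$ triangles with a side on $\partial S$ have two vertices at the same cusp and contribute $0$. Hence $E(S)\le-\chi(S)$.

If $S$ is closed, a one-vertex triangulation of a connected $d$-fold cover gives $2dE(S)\le2-2d\chi(S)$. Let $d\to\infty$.

Now let $S$ be transverse to a blowup, and project to $P$ along the blown-up flow. The stable leaves induce a singular foliation of $S$ tangent to $\partial S$. The local sectors at any point map into distinct sectors of the corresponding leaf in $P$, in the same order. This holds on a blowup graph too, since every branch of the graph carries a stable prong.

Surround each $j$-pronged interior singularity by a small $j$-gon with a vertex in each local sector. At each boundary singularity place a small triangle, with one vertex at the singularity and one in each of the two sectors. Make the sides transverse to the foliation. These polygons contribute $j-2$ and $1$ to (1), respectively.

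Cut the rest of $S$ into small triangles with interior vertices on nonsingular leaves. Each has its vertices in a row and contributes $0$. Subdividing a transverse side contributes $0$ for the same reason. By the Euler–Poincaré formula, the total is $-2\chi(S)$. ∎

**Corollary 3.2.** *If $\varphi$ is transitive, an almost transverse surface is taut and every closed orbit is nonnegative on its dual tree.*

*Proof.* Every closed orbit has a positive power homotopic to a closed orbit of the blowup. This gives the second statement. Every nonempty union of components meets a closed orbit, so it is homologically nontrivial. In particular there are no spheres or discs, and Lemma 3.1 shows that $\chi_-$ is minimal. ∎

## 4. Equality forces positivity

In this section $\varphi$ has no perfect fits.

**Lemma 4.1.** *Let nonsingular unstable leaves $u_n$ cross a compact stable segment $J$ at points converging monotonically to $z$. If every $u_n$ meets a stable leaf $s$, then the points $u_n\cap s$ converge in $s$ to a point of the unstable leaf of $z$. The same holds with the foliations exchanged.*

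*Proof.* We may assume $J\not\subset s$. The rectangles bounded by $J,u_1,s,u_n$ form an increasing union $\iota([0,1]\times[0,1))$, with left side in $J$. Consider the set of $t$ for which $\iota$ extends to a rectangle on $[0,t]\times[0,1]$. It contains all small $t$. It is open, by the local product structure at $\iota(t,1)$. It is closed because there are no perfect fits. So it contains $1$. ∎

In particular there are no nonseparated leaves. The stable leaf space, which is a simply connected order tree [GO], is therefore a topological $\mathbb R$-tree $\mathcal L$. Its branch points are the singular leaves. Recall that a homeomorphism of such a tree without fixed points translates along a properly embedded axis (see [Fen03]).

**Lemma 4.2.** *Let $p$ be a regular periodic point and let $R,R'$ be rectangles. Only finitely many points of $Gp$ have their stable leaf meeting $R$ and their unstable leaf meeting $R'$.*

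*Proof.* Suppose $p_1,p_2,\dots$ are distinct such points. Their stable leaves $s_n$ are distinct, as are their unstable leaves $u_n$. Let $I$ be a horizontal side of $R$ and $J$ a vertical side of $R'$. Pass to a subsequence so that $s_n\cap I$ and $u_n\cap J$ converge monotonically and no $u_n$ meets $I$.

The leaf $u_m$ separates the points $p_n$ with $n<m$ from those with $n>m$. The segment $I$ lies on one side of it, and $s_n$ joins $I$ to $p_n$. So $u_m$ meets either every $s_n$ with $n<m$ or every $s_n$ with $n>m$. Pass to a subsequence on which the same alternative always holds. Exchanging the foliations exchanges the alternatives, so we may assume that $s_n$ meets $u_m$ whenever $m\ge n$.

Let $u$ be the unstable leaf through $\lim (u_m\cap J)$. By Lemma 4.1, $u$ meets each $s_n$, at the point $z_n=\lim_m (u_m\cap s_n)$. By Lemma 4.1 again, the $z_n$ converge monotonically to a point $z\in u$.

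After discarding finitely many terms, $[z_1,z)$ contains no singular point. Take a thin rectangle with side $[z_1,z]$, on the side from which $u_m\cap s_1$ approaches $z_1$. For large $m$, both $s_m$ and $u_m$ cross this rectangle, so it contains $p_m$. This contradicts (P2). ∎

**Proposition 4.3.** *Let $S$ be a connected incompressible surface, not a torus, with $E(S)=-\chi(S)$. Then all but finitely many closed orbits are nonnegative on $T_S$.*

*Proof.* Let $\widetilde S\subset\widetilde M$ be a lift, with stabilizer $H$. Call a triangle *reversed* if its vertices project, in clockwise order, into three different quadrants of some regular periodic point.

If $a$ lies in a quadrant of $p$, at most one stable ray from $a$ leaves that quadrant, by (P1). Three elements of $X$ lying clockwise in different quadrants have $\operatorname{or}=-1$. Hence a triangle with periodic vertices and $\operatorname{or}=1$ is not reversed. Here cusps count as periodic.

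**Step 1.** *After a homotopy of $S\to M$ rel boundary, $S$ has a triangulation with periodic vertices and no reversed triangle.*

If $\partial S\ne\emptyset$, use the triangulation of Lemma 3.1. The triangles with a side on $\partial S$ have two equal vertices in $P$, so they are not reversed. By (1), the other $-2\chi(S)$ triangles all have $\operatorname{or}=1$.

If $S$ is closed, take a one-vertex triangulation. It has $2-2\chi(S)$ triangles. Let $h_1,\dots,h_N\in H$ carry a base vertex of $\widetilde S$ to its neighbours. They generate $H$ and are closed under inversion. By a homotopy, we may make the base vertex project to any chosen $o\in P$.

Suppose some $h_i$ preserves a stable leaf, and let $o$ be the fixed point given by (P2). The two triangles along the corresponding edge each have two equal vertices. As before, all the other triangles have $\operatorname{or}=1$, and we are done.

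Otherwise each $h_i$ has an axis in $\mathcal L$. If all the axes were equal, placing $o$ on a nonsingular leaf of that axis would put every triangle in a row. This would give $E(S)=0$, whereas $\chi(S)<0$. So the subtree spanned by the axes has a branch point. Let $o$ be the singular point of that leaf.

If a sector at $o$ contains part of the axis of $h_i$, it contains $h_io$ or $h_i^{-1}o$. Thus the neighbours of $o$ occupy at least three sectors. Call a vertex of a triangle *middle* if its stable leaf separates the other two vertices. A triangle has at most one middle vertex. Going around the base vertex, the sector of the neighbour changes at least three times. Hence at least three triangles of $S$ have a middle vertex.

For an end $\xi$ of the stable leaf of $o$, label the base vertex by $\xi$ and extend equivariantly. The three leaves of each triangle are distinct, so each triangle now has sign $\pm1$. By (1), exactly one triangle $\Delta(\xi)$ is negative.

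The sign of a triangle does not depend on the ends chosen at its non-middle vertices. If it has a middle vertex, both signs occur as the end there varies. So there are ends $\xi_1,\xi_2,\xi_3$ with the $\Delta(\xi_i)$ distinct.

At each vertex of a reversed triangle, all but at most one of the ends stay in the quadrant of that vertex. Such a triangle is therefore negative for all but at most one $\xi$, and so for two of the $\xi_i$. This is impossible, and Step 1 is proved.

**Step 2.** *A negative crossing produces a reversed triangle.*

Let $\gamma$ be a regular closed orbit through no vertex, and suppose it is not nonnegative. Its axis in $T_S$ then crosses some edge backwards. So some lift $\tilde\gamma$ runs from the positive side of $\widetilde S$ to the negative side, and its distance from $\widetilde S$ tends to infinity in both directions. The homotopy in Step 1 moves points a bounded distance, so the intersection number of $\tilde\gamma$ with $\widetilde S$ remains $-1$.

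Put $p=\Theta(\tilde\gamma)$. Its stabilizer translates along an axis of $T_S$, so it meets $H$ trivially. Perturb the edges of $S$ to miss $\gamma$.

For an oriented edge $\sigma$ of $\widetilde S$, let $m(\sigma)$ be the signed number of times $\Theta(\sigma)$ crosses the four rays at $p$. Then $m(\partial\Delta)$ is four times the winding number of $\Theta(\partial\Delta)$ about $p$. Therefore
$$\sum_{\Delta\subset\widetilde S}m(\partial\Delta)=-4.$$

Define $m'(\sigma)$ from the endpoints alone. It is $+1$ if $\sigma$ ends in the next quadrant counterclockwise, $-1$ if it ends in the next quadrant clockwise, and $0$ otherwise.

We have $m(\sigma)=m'(\sigma)$ unless $\Theta(\sigma)$ meets both leaves of $p$. If $\Theta(h\sigma)$ meets both, then both leaves of $h^{-1}p$ meet $\Theta(\sigma)$. There are finitely many $H$-orbits of edges, and $h\mapsto h^{-1}p$ is injective. By Lemma 4.2, $m-m'$ is therefore finitely supported. It also vanishes on $\partial\widetilde S$. Each interior edge occurs twice with opposite signs, so
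$$\sum_{\Delta\subset\widetilde S}m'(\partial\Delta)=-4.$$

Finally, $m'(\partial\Delta)=0$ unless the vertices of $\Delta$ lie in three different quadrants. In that case it is $2$ for counterclockwise order and $-2$ for clockwise order. So some triangle is reversed, contrary to Step 1. ∎

## 5. Transverse surfaces dual to trees

**Theorem 5.1.** *Suppose $\varphi$ is transitive. Let $G$ act on an oriented simplicial tree $T$ so that all but finitely many closed orbits are nonnegative. Then there are an almost transverse surface $\Sigma$, possibly empty, and an equivariant map $T_\Sigma\to T$ sending oriented edges to oriented edges. Moreover, distinct lines of $\partial\widetilde\Sigma$ in one boundary plane of $\widetilde M$ are labelled by distinct edges of $T$.*

Here $\widetilde\Sigma$ is the full preimage of $\Sigma$. Let $\widehat M$ be the Fried blowup of $\widetilde M$ along all interior singular orbits. The quotient $M^\circ=\widehat M/G$ is compact. We first build a transverse surface in $M^\circ$, and then close it up.

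### Step 1. A closing lemma

A *box* is a pair $B=(U,R)$, where $U\subset\widehat M$ is open and relatively compact and $R$ is a rectangle. We require that some neighbourhood of $\overline U$, with $\partial\widehat M$ removed, projects into $\operatorname{int}R$.

Every interior point lies in a box with $\overline U\subset\operatorname{int}\widehat M$. Every boundary point lies in a box with $U$ in a model neighbourhood and $R$ the union of two adjacent squares $\{x,y\le\frac12\}$. For a box of this second kind, $\Theta(\overline U)$ meets $\partial R$ only at the singular point.

Cover $\widehat M$ by the translates $gB_i$ of finitely many such boxes, regarded as distinct for distinct pairs $(g,i)$. Include a box $B_0=(U_0,R_0)$ whose rectangle avoids the singular points and the finitely many exceptional closed orbits.

**Lemma 5.2.** *There is $t_0>0$ with the following property. If an orbit segment of length at least $t_0$ runs from a box $(U,R)$ to a box $(U',R')$, then every stable leaf meeting $R'$ meets $R$, and every unstable leaf meeting $R$ meets $R'$.*

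*Proof.* Since $U$ and $U'$ are open, we may take the segment in the interior of $\widehat M$. It projects to a point of $\operatorname{int}R\cap\operatorname{int}R'$. We show that the horizontal segment of $R'$ through this point lies in $R$. The other assertion follows by reversing time.

Suppose this fails for orbit segments from $a_n\in U_n$ to $b_n\in U'$ whose lengths tend to infinity. After translating and passing to a subsequence, $(U',R')$ is fixed and $b_n\to b$. The horizontal segment leaves $R_n$ at a point $c_n\in\operatorname{int}R'$ of a vertical side.

By (P3), for any $\varepsilon>0$, the orbit $c_n$ stays $\varepsilon$-close to our segment outside a final stretch of bounded length. In particular its distance from $a_n$ tends to zero. There are finitely many boxes modulo $G$. So for large $n$ the box $(U_n,R_n)$ is of the second kind, its singular point $q_n$ lies on that vertical side, and $c_n$ lies on a stable prong of $q_n$.

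The orbit $c_n$ remains in the model neighbourhood in forward time. Hence so does our segment, apart from a bounded final stretch. After passing to a subsequence, $q_n=q$ is therefore constant.

The set $\overline U_n$ misses the stable prongs of $q$, so the slopes $y/x$ at the points $a_n$ are bounded. The slope decays like $e^{-2t}$ along the flow. Hence $b$ lies in the closure of an unstable half-leaf of $q$ in $\widehat M$.

As $b\in\overline{U'}$, the unstable leaf of $q$ meets $\operatorname{int}R'$. So does the stable leaf of $q$, at $c_n$. By (P1), the singular point $q$ lies in $\operatorname{int}R'$, which is impossible. ∎

Write $B\to B'$ if an orbit segment of length in $[t_0,2t_0]$ runs from $U$ to $U'$. Write $B\rightsquigarrow B'$ for a chain of such arrows. There are finitely many arrows modulo $G$, and every segment of length at least $t_0$ gives a chain. By transitivity, for all $B,B'$ there is $g$ with $B\rightsquigarrow gB'$.

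Consider the semigroup
$$\Gamma=\{g\in G:B_0\rightsquigarrow gB_0\}.$$
By Lemma 5.2, an element $g\in\Gamma$ maps the interval of stable leaves meeting $R_0$ into itself, and $g^{-1}$ does the same for unstable leaves. So $g$ fixes a point of $R_0$ and does not expand its unstable leaf. By (P2), $g$ is trivial or a positive power of a nonexceptional closed orbit. Thus **every element of $\Gamma$ is nonnegative**.

### Step 2. A monotone labelling

**Lemma 5.3.** *There is an equivariant map $F$ from boxes to vertices of $T$ such that $B\to B'$ implies $F(B)\le F(B')$.*

*Proof.* The subtrees $C_g$, for $g\in\Gamma$, intersect pairwise. Otherwise let $[a,b]$ be the bridge from $C_g$ to $C_h$. The path through
$$h^{-1}a,\quad h^{-1}b,\quad b,\quad a,\quad ga$$
is then a fundamental segment of the axis of $gh$. It crosses translates of the bridge in both directions, so $gh\in\Gamma$ is not nonnegative, a contradiction.

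Fix a vertex and project it to each $C_g$. Any two of the projections lie on a common geodesic from that vertex, and the farther one belongs to both subtrees. So either all the $C_g$ share a vertex, or each of them contains a tail of one ray $v_0,v_1,\dots$.

*Case 1: a common vertex $v$.* Put
$$F(B)=\sup\{gv: gB_0\rightsquigarrow B\}.$$
This set is nonempty. If $B\rightsquigarrow hB_0$, then $hv$ is an upper bound, because each $g^{-1}h$ lies in $\Gamma$. The upper bounds form a subtree, and its point nearest to any element of the set is the least upper bound. So $F$ is well defined, and it is clearly equivariant and monotone.

*Case 2: a common end.* Each element of $\langle\Gamma\rangle$ shifts a tail of the ray, and the tail is directed if any shift is nonzero. The shift, signed by this direction, is a homomorphism $\delta:\langle\Gamma\rangle\to\mathbb Z$. It is nonnegative on $\Gamma$, and $\delta(g)\ge0$ implies $v_n\le gv_n$ for large $n$.

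Choose orbit representatives $B_i'$ of the boxes with $B_0\rightsquigarrow B_i'\rightsquigarrow h_iB_0$. If $B_0\rightsquigarrow gB_i'$, then $h_i$ and $gh_i$ lie in $\Gamma$, so $\delta(g)\ge-\delta(h_i)$. Replace $B_i'$ by such a translate $gB_i'$ with $\delta(g)$ minimal.

Now each of the finitely many arrows $B_i'\to gB_j'$ has $\delta(g)\ge0$. So $F(gB_i')=gv_n$ works for large $n$. ∎

### Step 3. Averaging

Consider the boxes that meet a given compact orbit segment or a nearby one. Their $F$-values lie between the values on a much earlier box and a much later box. They therefore lie on one directed arc of $T$, where maxima and averages make sense.

Take an invariant partition of unity $(\psi_B)$ subordinate to the boxes. Define continuous equivariant maps $\widehat M\to T$ by
$$f_0(a)=\sum_B\psi_B(a)F(B),\qquad f_1(a)=\max_{0\le t\le t_0}f_0(\varphi_{-t}a),\qquad f(a)=\frac1{t_0}\int_0^{t_0}f_1(\varphi_ta)\,dt.$$

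For $t\ge t_0$ there is a vertex $v$ with $f_0(a)\le v\le f_0(\varphi_ta)$: take the largest value of $F$ on a box containing $a$. Hence $f_1(a)$ is the maximum of $f_0$ over the whole past of $a$. So $f_1$ is nondecreasing along orbits, and a vertex lies between $f_1(a)$ and $f_1(\varphi_{t_0}a)$.

The derivative of $f$ along the flow is
$$\frac{f_1(\varphi_{t_0}a)-f_1(a)}{t_0}\ge0.$$
If it vanishes, then $f_1$ is constantly equal to a vertex on this segment, and $f(a)$ is that vertex.

The preimage under $f$ of the edge midpoints is therefore locally a graph over a disc or half-disc transverse to the flow. It descends to a compact transverse surface $\Sigma^\circ\subset M^\circ$, whose lifts are labelled by edges of $T$.

### Step 4. Closing up

Let $Y$ be a boundary torus of $M^\circ$. The circles of $\Sigma^\circ\cap Y$ are transverse to the flow, so they are essential and parallel. There are two cases.

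**(a) The circles cross the prong curves.** They are then coherently cooriented. Their lifts to the universal cover of $Y$ read off a directed path in $T$, so they have distinct labels. If $Y\subset\partial M$, nothing more is needed.

If $Y$ comes from a singular orbit, the meridian is trivial in $G$. It therefore has intersection number zero with $\Sigma^\circ$, so the circles are meridians.

In the boundary cylinder of $\widehat M$, these circles and the circles $\{\theta=\text{const}\}$ are all graphs over the circle of orbits. Linear interpolation along orbits isotopes the former equivariantly to circles of the latter kind. Perform this in small steps, each cut off in a thin collar, so that $\Sigma^\circ$ stays embedded and transverse. Then collapse $Y$. The surface now crosses the singular orbit transversely.

**(b) The circles miss the prong curves.** Each is then the core of an annulus between consecutive prong curves, cooriented from the stable one to the unstable one.

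Whenever two unmatched circles have lifts that are adjacent among the unmatched ones and carry the same label, match them across the annulus between those lifts. They have opposite coorientations. When this process stops, the remaining lifts read off a path in $T$ without backtracking, so their labels are distinct. If $Y$ comes from a singular orbit, the path closes up after one meridian, so no circle remains unmatched.

*The graph.* The matched pairs give a $\rho$-invariant system of disjoint cooriented arcs in $D$, or in $D$ minus a central disc if $Y\subset\partial M$. Put a vertex in each complementary region and an oriented edge across each arc. Attach each prong to the vertex of the region it enters from the outside.

If $Y\subset\partial M$, expand the central vertex to the inner boundary circle, with one vertex for each incident edge or prong. Orient each new edge from the stable side to the unstable side of the quadrant it bounds. Let the unmatched circles give arcs that end on this circle.

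Each quadrant is now bounded by a directed path from its stable prong to its unstable prong. This path meets the arcs leaving the quadrant in their given order. In particular no vertex has valence one. Erase the vertices of valence two.

*The flow.* Suppose $n$ edges lie between the two prongs of a quadrant. Put
$$w_j=\frac{(xy)^{j/(n+1)}}{y},\qquad 0\le j\le n+1.$$
Replace the quadrant by the closure of the graph of $(w_1,\dots,w_n)$, with values in $[0,\infty]^n$. Its origin becomes a chain of $n$ arcs, and $w_j$ is a coordinate on the $j$-th arc. The functions $w_0=1/y$ and $w_{n+1}=x$ are coordinates on the prongs.

The flow multiplies every $w_j$ by $e^t$. Gluing the quadrants along the graph by matching these coordinates therefore gives a dynamic blowup. Every level set $\{w_j=c\}$ with $0<c<\infty$ is transverse to it.

*The surface.* Shrink the model neighbourhood so that $\Sigma^\circ$ meets it only in collars of its boundary circles. Each arc meets the graph or a prong at one point, with some coordinate $w_j=c$. Choose these points $\rho$-invariantly, and inside the smaller neighbourhood when they lie on prongs.

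In a quadrant, $r=xy$ is constant along orbits. For small $r>0$, the collars are disjoint sections of these orbit segments. The level sets $\{w_j=c\}$ of the corresponding arcs are also disjoint sections, in the same order. Interpolate linearly along orbits from the first family to the second, using a cutoff function of $r$, so that the surface equals the level sets near $r=0$. The interpolated sections remain disjoint and transverse.

Matched collars now join across the graph or a prong, and unmatched collars end on $\partial M$.

Doing this for every $Y$ produces the almost transverse surface $\Sigma$. Since matched circles carry equal labels, the labelling by $f$ extends and defines the map $T_\Sigma\to T$. The statement about boundary lines was checked in (a) and (b). This proves Theorem 5.1. ∎

Take $T=\mathbb R$, with $G$ acting by translations through an integral cohomology class. This gives Mosher's theorem, including the case with boundary.

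**Corollary 5.4.** *If $\varphi$ is transitive, every integral class in $H_2(M,\partial M)$ that is nonnegative on closed orbits contains an almost transverse surface.*

## 6. Proofs of the theorems

**Proof of Theorem 1.** Necessity is Corollary 3.2.

For sufficiency, note that parallel components of $S$ are coherently oriented. Parallel copies of a transverse surface can be made by flowing it. So we may assume that no two of the components $S_1,\dots,S_k$ are parallel.

Apply Theorem 5.1 to $T=T_S$. Let $\Sigma_i$ be the part of $\Sigma$ labelled by lifts of $S_i$. Counting these edges with sign along a path from $v$ to $gv$ shows that $[\Sigma_i]=[S_i]$. By Corollary 3.2, $\Sigma$ is incompressible.

*Boundaries.* Let $\Pi$ be a boundary plane. Distinct lines of the preimage of $\partial S$ in $\Pi$ belong to distinct lifts of $S$. Otherwise two boundary lines of one lift would be invariant under a common nontrivial element. That component would be an annulus homotopic into $\partial M$ rel boundary, and so null-homologous.

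Thus the boundary lines of $S$ and of $\Sigma$ in $\Pi$ each read off a geodesic of $T$ invariant under the stabilizer of $\Pi$. Either this stabilizer fixes a vertex and both families are empty, or both families read off its axis. In the second case, both have as slope the kernel of the action on the axis. After an isotopy, therefore, $\partial\Sigma=\partial S$ with matching labels.

*Components.* Let $K$ be a component of $\Sigma_i$, and let the lift $\widetilde K$ be labelled by the lift $\widetilde S_i$. The stabilizer of $\widetilde K$ preserves $\widetilde S_i$, and $\partial\widetilde K\subset\partial\widetilde S_i$. Since $\widetilde S_i$ and $\widetilde M$ are contractible, $K$ is homotopic rel boundary to a $\pi_1$-injective map into $S_i$. By (W1) we may take this map to be a covering, of signed degree $d_K$. Then $[K]=d_K[S_i]$.

A closed orbit through $K$ pairs positively with both $K$ and $\Sigma_i$, so $d_K>0$. Also $\sum_K d_K=1$, since $[\Sigma_i]=[S_i]\neq0$. Hence $\Sigma_i$ is connected and homotopic rel boundary to $S_i$, preserving orientation.

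*Isotopy.* Suppose inductively that $\Sigma_j=S_j$ for $j<i$. Take lifts of $\Sigma_i$ and $S_i$ with the same stabilizer and the same boundary. No lift of an $S_j$ with $j<i$ separates them. This is clear if they have boundary. If they are closed, their stabilizer would preserve the separating lift, and (W3) would make $S_i$ parallel to $S_j$.

The two lifts therefore lie in one contractible complementary region. So $\Sigma_i$ and $S_i$ are homotopic rel boundary in $M$ cut along $S_1\cup\dots\cup S_{i-1}$. Applying (W2) there completes the induction. ∎

**Proof of Theorem A.** By (P4) the flow is transitive, so necessity is Corollary 3.2.

Let $S$ be taut and nonnegative on closed orbits. For an Anosov suspension, $S$ is a union of coherently oriented fibres up to isotopy [Thu], and the conclusion is clear. Otherwise (P4) shows that no component of $S$ is a torus.

By Corollary 5.4, there is an almost transverse surface $\Sigma$ homologous to $S$. By Lemma 3.1 and tautness,
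$$E(S)=E(\Sigma)=\chi_-(\Sigma)\ge\chi_-(S).$$
Each component satisfies $E(S_i)\le\chi_-(S_i)$, so equality holds for each.

By Proposition 4.3, all but finitely many closed orbits are nonnegative on every $T_{S_i}$. They are then nonnegative on $T_S$, since a backward edge on an axis in $T_S$ survives in some $T_{S_i}$. Theorem 1 finishes the proof. ∎

The same argument covers flows with perfect fits.

**Corollary 6.1** ([LMT, Theorem B]). *Let $\varphi$ be transitive. Let $\kappa$ be a finite set of regular closed orbits that kills its perfect fits, meaning that the Fried blowup $M^*$ along $\kappa$ has none. Then $S$ is isotopic to an almost transverse surface if and only if it is taut, pairs nonnegatively with closed orbits, and can be isotoped to meet $\kappa$ only positively.*

*Proof.* Necessity follows from Corollary 3.2. For sufficiency we may assume $\kappa\ne\emptyset$. Let $S$ meet $\kappa$ in $n$ positive points, and take $\Sigma$ from Corollary 5.4. Then $\Sigma$ also meets $\kappa$ in $n$ positive points.

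The punctured surfaces $S^*,\Sigma^*\subset M^*$ are homologous, and $\Sigma^*$ is almost transverse. Computing $E$ in $M^*$ gives
$$E(S^*)=-\chi(\Sigma)+n\ge-\chi(S)+n=\chi_-(S^*).$$
Since $H^1(M)\to H^1(M^*)$ is injective, $S^*$ is taut, and $E=-\chi$ on each of its components. By (P4) none of them is a torus.

By Proposition 4.3, all but finitely many closed orbits are homotopic in $M^*$, and hence in $M$, to loops that cross $S$ only positively. Apply Theorem 1. ∎
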